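\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\def\reals{{\mathbb R}}
\def\ints{{\mathbb Z}}
\def\Ex{{\mathbb E}}
\def\F{{\mathcal F}}
\def\PP{{\mathcal P}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A tight conditional lower bound for covering points by hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed $d$, one can decide in time $k^{O(k)}n^{O(1)}$ whether $n$ points in~$\reals^d$
can be covered by $k$ hyperplanes. We show that for every $d\ge 7$ this cannot be improved
to $k^{o(k)}n^{O(1)}$, unless the $t\times t$ Clique problem can be solved in time $t^{o(t)}$.
If that problem needs time $t^{\Omega(t)}$, the lower bound becomes $k^{\Omega(\sqrt d\,k)}$,
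so the exponent must also grow with the dimension. Both statements follow from an
unconditional deterministic reduction. The same bounds hold for covering by spheres.
\end{abstract}

%--------------------------------------------------------
\section{Introduction}

The \emph{hyperplane cover} problem asks, for a set $P$ of $n$ points in~$\reals^d$ and an
integer $k$, whether $P$ lies in the union of $k$ hyperplanes. For fixed $d$, the branching
algorithm of Langerman and Morin~\cite{LM} solves it in time $O^*(k^{dk})$, where $O^*$ hides
a factor polynomial in the length of the input. Can the geometry of rich hyperplanes be used
to do substantially better, say $O^*(2^{O(k)})$, or at least $O^*(k^{o(k)})$?

We give a conditional negative answer in every dimension $d\ge7$. In the \emph{$t\times t$ Clique}
problem we are given a graph on the vertex set $[t]\times[t]$, where $[t]=\{1,\dots,t\}$, and we
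ask for a clique with one vertex in each row. Exhaustive search takes time $O^*(t^t)$.
Lokshtanov, Marx and Saurabh~\cite{LMS} introduced this problem as a starting point for lower
bounds of the form $k^{\Omega(k)}$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C$ with the following property. For each fixed
$d\ge7$ there is a deterministic algorithm that, given an instance $G$ of $t\times t$ Clique with
$t$ sufficiently large, lists in time $O(t^{\eps t})$ instances $(P,k)$ of hyperplane cover
in~$\reals^d$, each with rational coordinates, of length $t^{O(1)}$, and with
\[
k\le Ct/\sqrt d ,
\]
such that $G$ is a yes-instance if and only if at least one of the listed instances is.
\end{theorem}

\begin{corollary}\label{cor:main}
{\rm (a)} If hyperplane cover can be solved in time $O^*(k^{o(k)})$ in some fixed dimension $d\ge7$,
then $t\times t$ Clique can be solved in time $t^{o(t)}$.

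{\rm (b)} Suppose that, for some $\delta>0$, $t\times t$ Clique cannot be solved in time
$O(t^{\delta t})$. Then there is a constant $c>0$ such that in no dimension $d\ge7$ can hyperplane
cover be solved in time $O^*(k^{c\sqrt d\,k})$.
\end{corollary}

Thus, under the hypothesis in (b), the complexity of the problem is $k^{\Theta(k)}$ for every fixed
$d\ge7$. The same results hold for covering by spheres (Theorem~\ref{thm:spheres}), and they carry
over to covering by flats of dimension at least~$6$ (Section~\ref{sec:disc}). Dimensions
$2\le d\le 6$ are not settled here.

In~\cite{LMS} the hardness of $t\times t$ Clique was derived from the Exponential Time Hypothesis,
a refutation of which was announced in October 2026~\cite{ETH}. This is why we reduce from
$t\times t$ Clique and not from 3-SAT. As far as we know, the refutation gives no $t^{o(t)}$-time
algorithm for $t\times t$ Clique, whose direct encoding by $O(t\log t)$ Boolean variables has clauses of
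unbounded width. Its hardness has since been used as a hypothesis in its own right~\cite{BCC}.

Hyperplane cover is NP-hard in the plane~\cite{MT}, and it is NP-hard for $k=2$ when $d$ is part of
the input~\cite{BFG}. Wang, Li and Chen~\cite{WLC} improved the bound of~\cite{LM} to
$O^*(k^{(d-1)k}/1.3^k)$. Afshani, Berglin, van Duijn and Nielsen~\cite{ABDN} brought in incidence
bounds, which limit the number of rich hyperplanes on which an algorithm has to branch. They obtained
$O^*((O(k)/\log k)^k)$ for $d=2$ and $O^*((O(k^2)/\log^{1/5}k)^k)$ for $d=3$.
With a view to extending this approach to $d\ge4$, Pat\'akov\'a and Sharir~\cite{PS} answered a
question of Afshani by proving that a set with many rich hyperplanes has a rich $(d-2)$-flat.
Their paper is our starting point. Corollary~\ref{cor:main} marks the limit of this program: for $d\ge7$,
and under its hypothesis, no structural information can reduce the exponent by more than a factor of
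$O(\sqrt d)$.

The closest earlier lower bound is due to Kratsch, Philip and Ray~\cite{KPR}. They showed that,
unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, the planar problem has no kernel with $O(k^{2-\eps})$
points. Their reduction starts from Vertex Cover, which has a single-exponential algorithm, so it gives no
evidence against a running time of $O^*(2^{O(k)})$. We know of no published evidence of this kind in any
fixed dimension.

%--------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We regard the rows of $G$ as variables, and the vertices of a row as its possible values.

\paragraph*{Overview of the proof}
The constraints of the clique problem say that two values may not both be chosen. To express
this by a point that must be covered, we need hyperplanes that cover the values that are
\emph{not} chosen. We construct a set of points in~$\reals^3$, called words, such that $O(t)$ planes can
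cover all the words except those of any one assignment, but must miss a word of every variable.
A forbidden pair of values then becomes a set of points in $\reals^3\times\reals^3$.

The construction is a geometric Bloom filter~\cite{Bloom}, built on grids like those of
Elekes~\cite{Ele}. Each word lies on $\Theta(\log t)$ lines from a family of $O(t\log t)$ lines. One plane
per variable marks all the lines of one word. The unmarked lines are covered by further planes,
$\Theta(\log t)$ lines to a plane, and an exact count prevents these planes from covering a marked line.
The existence of such an economical cover is a hypergraph matching problem, which we solve by the
R\"odl nibble. A seventh coordinate confines each hyperplane to a prescribed pencil.
Section~\ref{sec:high} then makes one hyperplane do the work of $\Omega(\sqrt d)$ planes.

Several times we choose a bounded number of parameters \emph{generically}, that is, outside the zero
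sets of polynomially many nonzero polynomials of bounded degree. Such a choice is found in polynomial
time by searching an integer grid of polynomial size.

It is convenient to allow flats as well as points in the input. A flat is covered if it is contained
in one of the hyperplanes. The following standard observation (compare~\cite{ABDN,LM}) removes the flats
again. We include spheres for later use.

\begin{lemma}\label{l:flats}
In a flat $F\subset\reals^d$ of positive dimension one can choose $2dk+1$ points such that, whenever
$k$ hyperplanes or spheres cover these points, one of them is a hyperplane containing~$F$.
\end{lemma}

\begin{proof}
Take the points on the curve $(x,x^2,\dots,x^{\dim F})$, in affine coordinates of $F$. A sphere, or a
hyperplane not containing $F$, meets this curve in at most $2d$ points.
\end{proof}

%--------------------------------------------------------
\paragraph*{Rounding a fractional matching}

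The next lemma is a version of the nibble of R\"odl~\cite{Rodl}, in the fractional form of
Kahn~\cite{Kahn}; see~\cite{ABKV} for edges of growing size. We need edges of two different logarithmic
sizes, as well as property~(b), so we give a full proof.

Consider a hypergraph on $\nu$ vertices whose edges are colored red or blue. Each vertex $v$ has nonnegative
\emph{capacities} with $c(v,\mathrm{red})+c(v,\mathrm{blue})\le1$. Nonnegative edge weights are
\emph{feasible} if, for each vertex and each color, the edges of that color through the vertex have total
weight at most the corresponding capacity. Any nonnegative weights can be decreased to feasible ones,
at a loss of total weight no larger than the sum of the excesses over the capacities. We call this
\emph{trimming}.

\begin{lemma}\label{l:nibble}
Let all edges have between $2$ and $s$ vertices, and let $\Lambda\ge2$. Let $w$ be feasible weights such
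that the edges through any two distinct vertices have total weight at most $\Lambda^{-2}$. Then there is a
random matching $M$ with the following properties.
\begin{enumerate}
\item[\rm(a)] For every set $F$ of edges,
\[
\Ex|M\cap F|\ \ge\ \sum_{e\in F}w(e)\bigl(1-\Lambda^{-1/|e|}\bigr)
-O\bigl(\nu s^{-2}+\nu s^4\Lambda^{-1/2}\ln^2\Lambda\bigr).
\]
\item[\rm(b)] If a set $U$ meets every edge in at most one vertex, then the probability that the red
edges of $M$ cover $U$ is at most $\prod_{v\in U}2c(v,\mathrm{red})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=s^{-3}$, $p=e^{-\theta}$, $\delta=1/\Lambda$ and $T=\lceil\theta^{-1}\ln\Lambda\rceil$. We work in
rounds $i=0,\dots,T-1$. An edge $e$ is \emph{active} in round $i$ if $p^{-i|e|}\le\Lambda$; no edge would be active
in round $T$. At the start of round $i$ we have a set of live vertices and feasible weights $w_i$, supported on
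active edges with only live vertices, such that $w_i(e)\le p^{-i|e|}w(e)$. In particular, the edges through two
vertices have total $w_i$-weight at most $\delta$. Initially all vertices are alive and $w_0=w$.

In round $i$, pick each edge $e$ with probability $1-e^{-\theta w_i(e)}$, and discard each live vertex $v$ with
probability $1-\exp(-\theta(1-\sum_{e\ni v}w_i(e)))$, all independently. The picked edges that meet no other
picked edge join $M$. The vertices of all picked edges die, and so do the discarded vertices.

Condition on the earlier rounds. A set $U$ of live vertices survives with probability
\[
p^{|U|}\exp\Bigl(\theta\sum_e w_i(e)\max\{|e\cap U|-1,0\}\Bigr).
\]
The sum is at most $\binom{|U|}2\delta$. So a single vertex survives with probability exactly $p$, and
\begin{equation}\label{eq:survive}
p^{|U|}\le\Pr[U\text{ survives}]\le(1+2\delta)p^{|U|}\qquad\text{if }|U|\le2s .
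\end{equation}
Put $\tilde w(e)=w_i(e)p^{1-|e|}/(1+2\delta)$ if $e$ survives, and $\tilde w(e)=0$ otherwise. We obtain $w_{i+1}$
by trimming $\tilde w$ and then giving weight zero to the edges that cease to be active.

To bound the loss in trimming, fix a live vertex $v$ and a color. Let $\mu\le1$ and $X$ be the total $w_i$-weight
and $\tilde w$-weight of the edges of this color through $v$. Conditioned on the survival of $v$,
\eqref{eq:survive} gives $\mu/(1+2\delta)\le\Ex X\le\mu$ and
\[
\Ex X^2\le\sum_{e,f}w_i(e)w_i(f)\,p^{1-|e\cap f|}\le\mu^2+s\delta ,
\]
where $e,f$ range over these edges. The last step holds because $p^{-s}\le2$, and because for each $e$ the edges
$f\ni v$ with $|e\cap f|\ge2$ have total weight at most $s\delta$. Hence $X$ has variance at most $3s\delta$, and
its expected excess over the capacity is at most $\sqrt{3s\delta}$. So trimming loses $O(\nu\sqrt{s\delta})$ in
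expectation.

By \eqref{eq:survive}, the conditional expectation of $\tilde w(e)$ is at least $p\,w_i(e)/(1+2\delta)$. Removing the
conditioning, we get numbers $b_i(e)\ge0$ with $\sum_e b_i(e)=O(\nu\sqrt{s\delta})$ such that
$\Ex w_{i+1}(e)\ge p\,\Ex w_i(e)-b_i(e)$ whenever $e$ is active in round $i+1$. Put $b(e)=\sum_i b_i(e)$. Then
$\Ex w_i(e)\ge p^iw(e)-b(e)$ as long as $e$ is active.

Given the earlier rounds, $e$ joins $M$ in round $i$ with probability at least
\[
(1-e^{-\theta w_i(e)})\,e^{-\theta s}\ge(1-2s\theta)\,\theta w_i(e).
\]
Since $\theta\ge1-p$, the sum of $\theta p^i$ over the rounds in which $e$ is active is at least
$1-\Lambda^{-1/|e|}$. Therefore
\[
\Pr[e\in M]\ge w(e)\bigl(1-\Lambda^{-1/|e|}\bigr)-2s\theta w(e)-\theta T\,b(e).
\]
Summing over $F$, and using $\sum_e w(e)\le\nu$ and $\sum_e b(e)=O(T\nu\sqrt{s\delta})$, we obtain (a).

For (b), give $v\in U$ the value $2c(v,\mathrm{red})$ while it is alive, the value $1$ if it has died in a picked red
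edge, and the value $0$ if it has died otherwise. The expected value of a live vertex after one more round is
at most $(\theta+2p)\,c(v,\mathrm{red})\le2c(v,\mathrm{red})$. Given the earlier rounds, the fates of the vertices
of $U$ in one round are independent, since no edge contains two of them. So the expected product of the values
never increases, and (b) follows.
\end{proof}

%--------------------------------------------------------
\paragraph*{Covering all the words but a few}

Let $X$ be a set of variables with values in $\ints_q$. A \emph{gadget} for $X$ consists of the following
objects in~$\reals^3$:
\begin{itemize}
\item $\kappa$ distinct lines, called \emph{axes};
\item a finite set of ordered pairs of points, called \emph{links};
\item a finite set of points, called \emph{words}, each labeled by a variable of $X$ and a value;
\item a set $Q$ of $\kappa$ points that lie on no axis (it is needed only in Section~\ref{sec:high}).
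\end{itemize}
A \emph{selection} chooses one plane through each axis. A pair $(A,A')$ of selections is \emph{valid} if, for
every link $(p,p')$, either $A$ covers $p$ or $A'$ covers $p'$.

The gadget is \emph{sound} if, in every valid pair, each of the two selections misses at least one word of every
variable of $X$. A selection $A$ \emph{realizes} an assignment $\chi$ if $(A,A)$ is valid, $A$ covers every word whose
label is not of the form $(x,\chi(x))$, and there is a bijection from the axes to $Q$ that sends each axis to a point
of its chosen plane.

\begin{lemma}\label{l:gadget}
For every $0<\eps<1$ there is a constant $C_0$ such that for each sufficiently large $t$ there is a
$\kappa\le C_0t$ with the following property. Given a power of two $q\le t^{1-\eps}$, one can list in time
$t^{\eps t}$ sound gadgets, each of length $t^{O(1)}$, with $\kappa$ axes, and for a set $X\subseteq[t]$ of size at
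least $(1-\eps)t$, such that every $\chi\colon[t]\to\ints_q$ is realized in one of them.
\end{lemma}

\begin{proof}
\emph{Parameters.} Put
\[
\eta=\frac{\eps}{100},\qquad \gamma=\frac{\eps}{5\ln(1/\eta)},\qquad B=\lceil2e^{4/\gamma}\rceil,\qquad
\Lambda=t^{\eps/5},\qquad \Delta=\lceil t^{\eps/2}\rceil,
\]
\[
r=\lfloor\gamma\ln t\rfloor-1,\qquad \ell=\Bigl\lfloor\frac{\ln\Lambda}{\ln(B/\eta)}\Bigr\rfloor-1,\qquad
Y=B\lfloor t/\ell\rfloor .
\]
Both $r$ and $\ell$ are $\Theta(\log t)$. For large $t$ we have $2\le\ell\le r/4$ and
\begin{equation}\label{eq:param}
\Lambda^{-1/(r+1)}\le\eta,\qquad \Lambda^{-1/(\ell+1)}\le\eta/B,\qquad (2/B)^r\le t^{-3},\qquad (eB/\eta)^r\le t^5 .
\end{equation}

Let $J=\{1,B+1,\dots,(r-1)B+1\}$. A \emph{position} is a triple $(\xi,j,y)\in[\ell]\times J\times[Y]$, and $\xi$ is its
\emph{layer}. There are $N=\ell rY\le Brt$ positions. An \emph{anchor} is a pair $(j,b)\in J\times[Y]$. There are
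$N/\ell=O(t)$ anchors.

Set aside fewer than $\ell$ variables, and identify the others with the pairs $x=(\xi,a)$, where $\xi\in[\ell]$ and
$a\in\{B,2B,\dots,Y\}$. A \emph{candidate word} of $x$ is a point $(\xi,a,\sigma)$ with $\sigma\in\ints$ such that
$a+j\sigma\in[Y]$ for all $j\in J$. Its positions are the $r$ triples $(\xi,j,a+j\sigma)$. Since $1\in J$, there are
at most $tY\le t^2$ candidate words in all.

\medskip\noindent\emph{Two configurations.}
The first configuration lies in $\reals^3$ with coordinates $(\xi,a,\sigma)$. Its points are the candidate words and,
for each position $\pi=(\xi,j,y)$, the point
\[
f(\pi)=(\xi,\;y-jY,\;Y).
\]
The axis of the anchor $(j,b)$ is the line $\{\xi=0,\ a+j\sigma=b\}$. The plane $\xi=0$ contains none of the
points. Every other plane through this axis has the form $a+j\sigma=b+v\xi$ with $v\in\reals$. At $f(\xi,j',y)$ the function
$a+j\sigma$ equals $y+(j-j')Y$, and this number determines $(j',y)$. Consequently:
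\begin{enumerate}
\item[(i)] A plane through the axis of $(j,b)$ contains at most $\ell$ of the points $f(\pi)$. If it contains a
candidate word $(\xi,a,\sigma)$, then it contains $f(\xi,j,a+j\sigma)$.
\end{enumerate}

The second configuration has the points
\[
g(\xi,j,y)=(j,\;2Y\xi+y,\;0),
\]
and the axis of the variable $x=(\xi,a)$ is $\{(0,2Y\xi+a)\}\times\reals$. We claim:
\begin{enumerate}
\item[(ii)] A plane through the axis of $x$ contains at most $r$ of the points $g(\pi)$. The sets of $r$ positions that
arise in this way are exactly the sets of positions of the candidate words of $x$.
\end{enumerate}
Indeed, project to the first two coordinates, and call the second one the height. The plane becomes a line through
$(0,2Y\xi+a)$, which contains at most one point for each $j\in J$. Every candidate word of $x$ gives such a line with $r$
points. Conversely, suppose that the line contains $r$ points. Its slope $\sigma$ is an integer, as $1\in J$. Any two heights
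differ by less than $2Y\ell$, and $\max J\ge2B\ell$, so $B|\sigma|<Y$. Hence the heights above consecutive elements
of $\{0\}\cup J$ differ by less than $Y$. Heights from different layers differ by more than $Y$. So all $r$ positions are in
layer $\xi$, and they are the positions of $(\xi,a,\sigma)$.

In neither configuration does a point lie on an axis. We place both in the same $\reals^3$, after applying a generic affine
map to the second. Then all points and axes are distinct, no point lies on an axis, and:
\begin{enumerate}
\item[(iii)] If a plane through an axis of one configuration contains a point of the other, then it contains no further point
of either configuration.
\end{enumerate}

\noindent\emph{The list.} Put
\[
t_1=\lfloor(1-6\eta)t\rfloor,\qquad t_2=\Bigl\lfloor\frac{N-(1+9\eta)rt}{\ell}\Bigr\rfloor,\qquad
\kappa=t_1+t_2,\qquad z=N-rt_1-\ell t_2 .
\]
Then $\kappa=O(t)$ and $15\eta rt\le z\le16\eta rt$. Fix a family of $t^{O(1)}$ functions $h\colon[t]\to\ints_q$ such that the
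values of a random member are uniform and pairwise independent. (Affine maps of a finite field of characteristic two,
truncated to $\log_2q$ bits, will do.) We list one gadget for each choice of such an $h$, a set $X$ of $t_1$ variables not set aside,
a set of $t_2$ anchors, a set $Z$ of $z$ positions, and a set $Q$ of $\kappa$ points of the form $f(\pi)$ or $g(\pi)$.
\begin{itemize}
\item The axes are those of the chosen variables and anchors.
\item The links are $(f(\pi),g(\pi))$ and $(g(\pi),f(\pi))$, for all $\pi\notin Z$.
\item The words are the candidate words of the variables $x\in X$ that have no position in $Z$. The word $(\xi,a,\sigma)$ of $x$ is
labeled $(x,\ \sigma+h(x)\bmod q)$.
\end{itemize}
By \eqref{eq:param}, the number of choices of $Z$ is at most $(eN/z)^z\le(eB/\eta)^{16\eta rt}\le t^{0.8\eps t}$. The remaining choices
contribute $(\log t)^{O(t)}$. This gives the running time.

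\medskip\noindent\emph{Soundness.}
Let $(A,A')$ be valid. Say that a plane of $A$ \emph{serves} a link if it contains its first point, and that a plane of $A'$ serves it if
it contains its second point. By (i)--(iii), the plane of an anchor serves at most $\ell$ links, and the plane of a variable serves at most $r$.
The number of links is exactly $2(rt_1+\ell t_2)$. So every plane attains its bound, and every link is served exactly once.

Fix $x\in X$. By (ii) and (iii), the plane of $x$ in $A$ serves the links $(g(\pi),f(\pi))$ for the $r$ positions $\pi$ of some candidate word
$\omega$ of $x$. These positions are not in $Z$, so $\omega$ is a word. As each link is served only once, $A'$ covers none of these points
$f(\pi)$. By (i), no plane of an anchor in $A'$ contains $\omega$. A plane of a variable in $A'$ contains $r\ge2$ points of the second
configuration, so by (iii) it does not contain $\omega$ either. Thus $A'$ misses a word of $x$. By symmetry, so does~$A$.

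\medskip\noindent\emph{Realizing an assignment.}
Fix $\chi$. We define a hypergraph whose vertices are the positions, the variables and the anchors, so that $\nu=O(t\log t)$. A position has
red capacity $1/B$ and blue capacity $1-1/B$. A variable has red capacity $1$, and an anchor has blue capacity $1$.

For each anchor $(j,b)$ and each $v\in[\Delta]$ with $b+\ell v\le Y$ there is a blue edge. It consists of the anchor and the positions
$(\xi,j,b+v\xi)$, $\xi\in[\ell]$, and has weight $(1-1/B)/\Delta$. The blue capacities are respected. Since $r\ell\Delta=o(t)$, the total blue
weight is $(1-1/B)N/\ell-o(t)$.

Given $h$, call a candidate word $(\xi,a,\sigma)$ of $x$ \emph{true} if $\sigma+h(x)\equiv\chi(x)\pmod q$, and \emph{false} otherwise. Put
$S=Bq\Delta$. Each true candidate word with $\sigma\in[S]$ gives a red edge. It consists of the variable and the $r$ positions of the word, and has
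weight $q/S$. As $S\max J=o(Y)$, all but $o(t)$ variables have red weight exactly $1$, and none has more.

A candidate word with position $(\xi,j,y)$ satisfies $\sigma\equiv y\pmod B$, because $B$ divides $a$ and $j\equiv1\pmod B$. So at most $S/B$ of them have
$\sigma\in[S]$, and they belong to distinct variables. For a random $h$ they are true with probability $1/q$, pairwise independently. The red weight at
this position therefore has mean at most $1/B$ and variance at most
\[
\frac SB\cdot\frac1q\cdot\frac{q^2}{S^2}\le\frac1\Delta .
\]
Hence we can fix an $h$ for which the sum of the excesses over the red capacities is at most $N/\sqrt\Delta=o(t)$. After trimming, the weights are feasible and
the total red weight is $t-o(t)$.

Two distinct edges share at most one vertex. For edges of the same color this is because two lines meet at most once. For edges of different colors it is
because $\xi$ is constant on a red edge and $j$ is constant on a blue one. For the same reasons, the set of positions of a false candidate word meets every edge
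at most once. All weights are at most $1/\Delta\le\Lambda^{-2}$, so Lemma~\ref{l:nibble} applies with $s=r+1$, and its error term is $o(t)$.

Let $M$ have $M_1$ red and $M_2$ blue edges. By part (a) and \eqref{eq:param},
\[
\Ex M_1\ge(1-\eta)t-o(t),\qquad \Ex M_2\ge\Bigl(1-\frac{1+\eta}B\Bigr)\frac N\ell-o(t).
\]
The quantities $t-M_1$ and $N-rM_1-\ell M_2$ are nonnegative. Since $N/B\le rt$, their expectations are at most $2\eta t$ and $3\eta rt$. By Markov's inequality,
with probability at least $1/3$ they are at most $6\eta t$ and $9\eta rt$, and then $M_1\ge t_1$ and $M_2\ge t_2$. By part (b) and \eqref{eq:param}, the probability
that red edges of $M$ cover all positions of some false candidate word is at most $t^2\cdot t^{-3}$.

So, after deleting surplus edges, we have a matching with exactly $t_1$ red and $t_2$ blue edges in which no false candidate word has all its positions in red edges.
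Take the gadget given by $h$, the variables and anchors of this matching, and the set $Z$ of positions that it leaves uncovered. For each red edge select the plane
given by (ii), and for each blue edge select the plane $a+j\sigma=b+v\xi$. Call this selection $A$. Choose one position $\pi$ from each edge, and put into $Q$ the point
$g(\pi)$ if the edge is red and $f(\pi)$ if it is blue. This gives the required bijection.

For every $\pi\notin Z$, the selection $A$ covers $f(\pi)$ or $g(\pi)$, so $(A,A)$ is valid. A false word has no position in $Z$, and it has a position that lies in no red edge.
That position lies in a blue edge, and the plane of this edge contains the word. Thus $A$ realizes~$\chi$.
\end{proof}

%--------------------------------------------------------
\paragraph*{From cliques to selections}

We may assume that $\eps<1$ is rational and that $G$ has no edges inside a row. Let $m\ge1$ be an integer, to be chosen in terms of $d$, and put $t'=\lceil t/m\rceil$.
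Add $mt'-t$ rows whose vertices are adjacent to all vertices of the other rows, and split the rows into $m$ groups of $t'$. Let $q$ be the largest power of two with
$q\le(t')^{1-\eps}$. Cut each row into $O(t^\eps)$ blocks of $q$ vertices, padding it with isolated vertices. A \emph{branch} consists of three choices:
\begin{itemize}
\item one block in each row, which we identify with $\ints_q$;
\item one gadget from Lemma~\ref{l:gadget} for each group, with $\kappa\le C_0t'$ axes;
\item one vertex in each row that is not a variable of these gadgets, such that these vertices form a clique $K$.
\end{itemize}
Each choice has at most $t^{\eps t}2^{O(t)}$ possibilities, so all branches can be listed in time $t^{3\eps t}2^{O(t)}$.

In a branch, the label of a word is a vertex of $G$. Two words are \emph{compatible} if their labels are equal or adjacent, and both labels are adjacent to all of $K$. Let $\PP$
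consist of the links of all $m$ gadgets and of all ordered pairs of incompatible words, from the same gadget or from different ones. Each point is understood to belong to its own
gadget. A \emph{solution} of the branch is a pair of selections $A_i,A_i'$ in each gadget $i\in[m]$ such that, for every $(p,p')\in\PP$, either $p$ is covered by the unprimed selection
of its gadget or $p'$ is covered by the primed selection of its gadget.

\begin{lemma}\label{l:branch}
If some branch has a solution, then $G$ is a yes-instance. If $G$ is a yes-instance, then some branch has a solution in which $A_i=A'_i$ realizes an assignment, for every $i$.
\end{lemma}

\begin{proof}
In a solution each pair $(A_i,A_i')$ is valid. By soundness, every variable $x$ has a word $\omega_x$ missed by the unprimed selection and a word $\omega'_x$ missed by the primed one.
No pair $(\omega_x,\omega'_y)$ can belong to $\PP$, so all these pairs are compatible. Taking $x=y$ shows that $\omega_x$ and $\omega'_x$ have the same label. These labels, together
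with $K$, form a clique with a vertex in every row.

Conversely, given such a clique, choose the blocks that contain it, gadgets in which it is realized, and its own vertices for $K$. The realizing selections serve all links. In an
incompatible pair at least one label is outside the clique, and that word is covered.
\end{proof}

It remains to express each branch as an instance of hyperplane cover. Replacing $\eps$ by $\eps/4$ then gives the running time in the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $7\le d\le30$]
Take $m=1$ and $k=2\kappa$. Write $\reals^d=\reals^3\times\reals^3\times\reals^{d-6}$, and let $\zeta$ be the last coordinate. For each $(p,p')\in\PP$ take the point $(p,p',0)$.

Place each axis in each of the first two factors. This gives $k$ distinct flats $\{\varphi_i=\psi_i=0\}$, where $\varphi_i,\psi_i$ are affine functions on one of these factors. Tilt them to
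\[
F_i=\{\varphi_i=\alpha_i\zeta,\ \psi_i=\beta_i\zeta\}.
\]
The hyperplanes containing $F_i$ have equations $a\varphi_i+b\psi_i=(a\alpha_i+b\beta_i)\zeta$. For $i\ne i'$ there is, up to scaling, at most one nontrivial relation
$a\varphi_i+b\psi_i=a'\varphi_{i'}+b'\psi_{i'}$. Choosing the pairs $(\alpha_i,\beta_i)$ generically, one at a time, we ensure that $a\alpha_i+b\beta_i\ne a'\alpha_{i'}+b'\beta_{i'}$ for
each such relation. Then no hyperplane contains two of the flats~$F_i$.

Thus $k$ hyperplanes cover the flats exactly when there is one through each $F_i$. Within $\zeta=0$, a hyperplane through $F_i$ is the cylinder over a plane through the corresponding axis, and
every such plane occurs. So covers of the points and flats correspond to solutions of the branch. Lemmas~\ref{l:branch} and~\ref{l:flats} complete the proof.
\end{proof}

%--------------------------------------------------------
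\subsection{Higher dimensions}\label{sec:high}

We now want one hyperplane to select a plane in each of $m$ gadgets. The danger is that it spends all its dimensions on one gadget and covers that gadget entirely. We prevent this
with the curve
\[
\Gamma(x)=(1,x,\dots,x^{s-2},x^s)\in\reals^s ,
\]
which Erickson~\cite{Eri} used in lower bounds for degeneracy testing. A nonzero linear functional on $\reals^s$ restricts on $\Gamma$ to a nonzero polynomial of degree at most $s$ with no
$x^{s-1}$ term. Hence any $s+1$ points of $\Gamma$ span $\reals^s$. Any $s$ points also span $\reals^s$, unless their parameters add up to zero, in which case they span a subspace of dimension $s-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\ge31$]
Put
\[
m=\lfloor\sqrt{d/31}\rfloor,\qquad s=m+3,\qquad \tau=3m+1,\qquad R=3m+(s-1)\tau,\qquad k=2\kappa .
\]
Then $R<s\tau$ and $2R+1=6m^2+20m+5\le d$. Also $k\le4C_0t/m\le48C_0t/\sqrt d$. We work in the vector space
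\[
E=(\reals^4)^m\oplus(\reals^s\otimes\reals^\tau).
\]
A point $p$ of gadget $i$ lifts to the vector $\hat p=(p,1)$ in the $i$-th copy of $\reals^4$. Its axes and planes lift to subspaces of dimension $2$ and $3$. Number the axes of each gadget, and the
points of its set $Q$, from $1$ to $\kappa$.

\medskip\noindent\emph{Selectors.}
We branch further on a set $D\subseteq[s\kappa]$ of size $\kappa$, at a cost of $2^{O(t)}$. For each type $i\in[s]$ we define $\kappa$ subspaces of $E$, called \emph{selectors}. A selector has an
integer \emph{offset} $u$ and a \emph{geometric part} $V\subseteq(\reals^4)^m$.
\begin{itemize}
\item For type $i\le m$: $u\in[\kappa]$, and $V$ is spanned by the lift of the $u$-th point of $Q$ in gadget $i$.
\item For type $m+1$: $u\in[\kappa]$, and $V$ is spanned by the lifts of the $u$-th axes of all $m$ gadgets.
\item For type $m+2$: $u\in[\kappa]$ and $V=0$.
\item For type $m+3$: $-u\in D$ and $V=0$.
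\end{itemize}
The selector itself is $V\oplus(\Gamma(c_i+u)\otimes\reals^\tau)$, where
\[
c_i=3s\kappa\Bigl(s(s+1)^i-\sum_{l=1}^s(s+1)^l\Bigr).
\]
We call $c_i+u$ its parameter. Since $|u|\le s\kappa$, all parameters are distinct.

Suppose that some selectors span a space of dimension at most $R$. As $R<s\tau$, their points on $\Gamma$ do not span $\reals^s$. So there are at most $s$ of them, and if there are exactly $s$,
their parameters add up to zero. In that case let $n_i$ of them have type $i$. The sum of their offsets is at most $s^2\kappa$ in absolute value, while
\[
\sum_i n_ic_i=3s^2\kappa\sum_i(n_i-1)(s+1)^i .
\]
So the last sum vanishes. By the uniqueness of expansions in base $s+1$, every $n_i$ equals $1$.

Call a set of selectors \emph{balanced} if it has one selector of each type and its offsets add up to zero. We have shown that at most $s$ selectors can lie in a space of dimension $R$, and that $s$ of them do
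so only if they are balanced. A balanced set specifies in each gadget an axis and a point of $Q$ not on it, and hence a plane through this axis. The span of the set is the direct sum of the lifts of these $m$ planes
and of an $(s-1)\tau$-dimensional subspace of $\reals^s\otimes\reals^\tau$. It has dimension exactly $R$, and it contains $\hat p$ if and only if $p$ lies in the plane specified in the gadget of $p$.

\medskip\noindent\emph{The instance.}
Mark a basis of each selector, and the lifts of all points that occur in $\PP$. Choose a generic linear map $\Psi\colon E\to\reals^{R+1}$, so that every independent set of at most $R+1$ marked vectors remains
independent. In
\[
\reals^{d+1}=\reals^{R+1}\oplus\reals^{R+1}\oplus\reals^{d-2R-1}
\]
take the vector $(\Psi\hat p,\Psi\hat p',0)$ for each $(p,p')\in\PP$, and the two subspaces
\[
\Psi U\oplus\reals^{R+1}\oplus\reals^{d-2R-1}\qquad\text{and}\qquad \reals^{R+1}\oplus\Psi U\oplus\reals^{d-2R-1}
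\]
for each selector $U$. In a generic affine chart these become points and flats in $\reals^d$. Covering them by $k$ affine hyperplanes is equivalent to covering the vectors and subspaces by $k$ linear hyperplanes.

A linear hyperplane containing a subspace of the first kind has the form $H\oplus\reals^{R+1}\oplus\reals^{d-2R-1}$, so it contains no subspace of the second kind. The marked vectors that $\Psi$ maps into $H$ span
a space of dimension at most $R$. The second kind is symmetric. Hence every hyperplane contains at most $s$ of the $sk$ subspaces.

In a cover by $k$ hyperplanes, therefore, each hyperplane contains the subspaces of a balanced set, and each subspace lies in exactly one hyperplane. In particular each selector of type $m+1$ is used once on each side.
So the hyperplanes of the first kind define selections $A_1,\dots,A_m$, and those of the second kind define $A'_1,\dots,A'_m$. As a balanced set already spans $R$ dimensions, $H$ contains $\Psi\hat p$ exactly when
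$\hat p$ lies in this span. Thus these selections form a solution of the branch.

Conversely, take a solution in which each $A_i=A_i'$ realizes an assignment. For $u\in[\kappa]$, take the selector of type $m+1$ with offset $u$ and, for each $i\le m$, the selector of the point of $Q$ matched to the $u$-th axis of
gadget $i$. This partitions the selectors of the first $m+1$ types into $\kappa$ sets. Order the sets so that their offset sums satisfy $S_1\le\dots\le S_\kappa$. The numbers $S_l+l$ are distinct and lie in $[s\kappa]$; let $D$ be
the set of these numbers. Add to the $l$-th set the selectors of types $m+2$ and $m+3$ with offsets $l$ and $-(S_l+l)$. This partitions all selectors into $\kappa$ balanced sets, which specify the planes of $A_1,\dots,A_m$.
Using each of these sets on both sides gives a cover by $k$ hyperplanes.

Lemmas~\ref{l:branch} and~\ref{l:flats} now complete the proof of Theorem~\ref{thm:main}.
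\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), solving all listed instances takes time $t^{\eps t+o(t)}$, for each fixed $\eps$. The reduction, and the threshold on $t$ beyond which it is correct, are computable from $\eps$. Run it in parallel for all
$\eps\in\{1/2,\dots,1/t\}$ whose threshold is below $t$, and stop at the first answer. This takes time $t^{o(t)}$.

For (b), take $\eps=\delta/2$ and $c=\delta/(4C)$. An $O^*(k^{c\sqrt d\,k})$ algorithm would solve each listed instance in time $t^{\delta t/4+o(t)}$, and hence $t\times t$ Clique in time $t^{3\delta t/4+o(t)}$.
\end{proof}

%--------------------------------------------------------
\section{The case of spheres}

In the \emph{sphere cover} problem we ask whether $P\subset\reals^d$ lies in the union of $k$ spheres of dimension $d-1$, with arbitrary centers and radii.

\begin{theorem}\label{thm:spheres}
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} remain true with sphere cover in place of hyperplane cover.
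\end{theorem}

\begin{proof}
Let $(P,k)$ be one of the instances constructed above. In both constructions, fewer than $k$ hyperplanes cannot contain all the flats. So by Lemma~\ref{l:flats}, if $k$ hyperplanes or spheres cover $P$, then all of them are
hyperplanes. Also, $P$ affinely spans $\reals^d$.

Let $P'$ be the image of $P$ under an inversion whose center lies on no hyperplane spanned by points of $P$. If $k$ hyperplanes cover $P$, we may take them to be spanned by points of $P$, and their images are $k$ spheres
covering $P'$. Conversely, $k$ spheres covering $P'$ are the images of $k$ hyperplanes or spheres covering $P$, and these must all be hyperplanes.
\end{proof}

The bound $k^{\Omega(k)}$ is again tight for fixed $d$, since sphere cover is a hyperplane cover problem in $\reals^{d+1}$ with vertical hyperplanes excluded, and is solved by the same branching.

%--------------------------------------------------------
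\section{Discussion}\label{sec:disc}

The lower bounds also apply to covering points in $\reals^d$ by $j$-flats, for $6\le j<d$, with $\sqrt j$ in place of $\sqrt d$. Indeed, place an instance of hyperplane cover in a $(j+1)$-dimensional subspace. Every $j$-flat
meets this subspace inside one of its hyperplanes.

Two gaps remain. The first is the range $2\le d\le6$. Our constraints live in a product of two three-dimensional gadgets, and one more coordinate separates the pencils, so these dimensions need a different construction.

The second is the dependence on $d$. Under the hypothesis of Corollary~\ref{cor:main}(b), the best exponent lies between $\Omega(\sqrt d\,k)$ and $(d-1)k$. The square root is lost in Section~\ref{sec:high}, where each of the
$m+3$ selectors in a hyperplane carries $3m+1$ extra dimensions, solely to keep the hyperplane from concentrating on a rich flat inside one gadget. The theorem of Pat\'akov\'a and Sharir shows that rich flats are unavoidable
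when rich hyperplanes are plentiful. It would be interesting to know whether an algorithm can exploit them to run in time $O^*(k^{o(d)k})$.

%--------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{ABDN}
P.~Afshani, E.~Berglin, I.~van Duijn and J.~S.~Nielsen,
Applications of incidence bounds in point covering problems,
\emph{Proc. 32nd Symposium on Computational Geometry}, 2016; arXiv:1603.07282.

\bibitem{ABKV}
N.~Alon, B.~Bollob\'as, J.~H.~Kim and V.~H.~Vu,
Economical covers with geometric applications,
\emph{Proc. London Math. Soc.} 86 (2003), 273--301.

\bibitem{BFG}
M.~Bentert, F.~V.~Fomin, P.~A.~Golovach, S.~Saha, S.~Seetharaman, K.~Simonov and A.~Upasana,
Line cover and related problems, arXiv:2512.17268.

\bibitem{Bloom}
B.~H.~Bloom, Space/time trade-offs in hash coding with allowable errors,
\emph{Comm. ACM} 13 (1970), 422--426.

\bibitem{Ele}
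G.~Elekes, Sums versus products in number theory, algebra and Erd\H{o}s geometry,
in \emph{Paul Erd\H{o}s and his Mathematics II}, Bolyai Soc. Math. Stud. 11, 2002, 241--290.

\bibitem{Eri}
J.~Erickson, New lower bounds for convex hull problems in odd dimensions,
\emph{SIAM J. Comput.} 28 (1999), 1198--1214.

\bibitem{Kahn}
J.~Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem,
\emph{Random Structures Algorithms} 8 (1996), 149--157.

\bibitem{KPR}
S.~Kratsch, G.~Philip and S.~Ray, Point line cover: the easy kernel is essentially tight,
\emph{ACM Trans. Algorithms} 12 (2016), 40:1--40:16.

\bibitem{LM}
S.~Langerman and P.~Morin, Covering things with things,
\emph{Discrete Comput. Geom.} 33 (2005), 717--729.

\bibitem{LMS}
D.~Lokshtanov, D.~Marx and S.~Saurabh, Slightly superexponential parameterized problems,
\emph{SIAM J. Comput.} 47 (2018), 675--702.

\bibitem{MT}
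N.~Megiddo and A.~Tamir, On the complexity of locating linear facilities in the plane,
\emph{Oper. Res. Lett.} 1 (1982), 194--197.

\bibitem{ETH}
OpenAI, The Exponential Time Hypothesis is false, preprint, October 2026,
\url{https://github.com/openai/math}.

\bibitem{BCC}
\emph{Parameterized complexity of boxes class cover}, preprint, December 2026, arXiv:2612.32886.

\bibitem{PS}
Z.~Pat\'akov\'a and M.~Sharir, Covering points by hyperplanes and related problems,
\emph{Proc. 38th Symposium on Computational Geometry}, 2022, 57:1--57:7; full version on arXiv, December 2024.

\bibitem{Rodl}
V.~R\"odl, On a packing and covering problem, \emph{European J. Combin.} 6 (1985), 69--78.

\bibitem{WLC}
J.~Wang, W.~Li and J.~Chen, A parameterized algorithm for the hyperplane-cover problem,
\emph{Theoret. Comput. Sci.} 411 (2010), 4005--4009.

\end{thebibliography}

\end{document}
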